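\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathop{\mathbb{E}}}
\def\le{\leqslant}
\def\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rankin--Selberg products of symmetric powers at 1]
{Montgomery--Vaughan's first conjecture for large values of Rankin--Selberg
products of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\neq g$ run over the newforms of weight $k$ and square free level $N$
without small prime factors. For every $m\ge 1$ we prove both inequalities of
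Montgomery--Vaughan's first conjecture for the large values of
$L(1,\sym^m f\times\sym^m g)$, unconditionally and with no average over $k$ or $N$.
We also find extreme values with a secondary term of order $\log\log\log(kN)$.
After the Petersson normalisation, this term has the same coefficient as for
Dirichlet $L$-functions. For a single symmetric power we show that the traces of
the Hecke operators $T_n$, with $n$ up to a fixed power of $kN$, can yield neither
such a term nor, for large $m$, the conjecture itself.
\end{abstract}
\maketitle

\section{Introduction}

An $L$-function of conductor $Q$ is large at $s=1$ when its Euler factors are
nearly maximal up to some point $y$. Orthogonality relations produce such
$L$-functions for $y=c\log Q$, with a limited constant $c$. The conjectures of
Montgomery and Vaughan \cite{MV} on $L(1,\chi_d)$ concern the next two thresholds,
$y=\log Q$ and $y=\log Q\log_2Q$, where $\log_j$ is the $j$-fold iterated
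logarithm. Granville and Soundararajan \cite{GS1} proved the first conjecture by
means of the Graham--Ringrose estimate for character sums. No analogue of this
estimate is known for modular forms. In this paper we show that for pairs of
modular forms one can do without it.

Let $k\ge2$ be even, let $N$ be square free, and let $\HH=\HH_k^*(N)$ be the set of
normalised newforms of weight $k$ for $\Gamma_0(N)$. We put
$$
Q:=kN .
$$
For $p\nmid N$ the normalised Hecke eigenvalues of $f\in\HH$ are
$$
\lambda_f(p^j)=U_j(\theta_f(p)),\qquad
U_j(\theta):=\frac{\sin((j+1)\theta)}{\sin\theta},\qquad \theta_f(p)\in[0,\pi].
$$
These forms have no complex multiplication. By Newton and Thorne \cite{NT},
$\sym^mf$ is therefore a cuspidal automorphic representation of ${\rm GL}_{m+1}$
for every $m\ge1$. We study the Rankin--Selberg $L$-function
$$
L_m(s;f,g):=L(s,\sym^mf\times\sym^mg),
$$
which has degree $(m+1)^2$ and is entire when $f\ne g$ (Lemma \ref{lem:distinct}).

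Small ramified primes change the size of the extreme values \cite{RW}. Following
Xiao \cite{X}, we fix $\Xi>0$ and assume in Theorems \ref{thm1}--\ref{thm3} that
\begin{equation}\label{level}
p\mid N\ \Longrightarrow\ p\ge\Xi\log Q\log_2Q .
\end{equation}
This allows $N=1$ with $k\to\infty$, and $k$ fixed with $N\to\infty$ through the
primes. Unless stated otherwise, constants may depend on $m$, $\Xi$ and
$\varepsilon$, and $Q$ is sufficiently large in terms of these.

\subsection{Extreme values}

Granville and Soundararajan \cite{GS2} showed that $|\zeta(1+\ii t)|$ reaches
$\ee^\gamma(\log_2T+\log_3T-\log_4T-O(1))$ on $[T,2T]$. Aistleitner, Mahatab and
Munsch \cite{AMM} removed the term $\log_4T$ on $[\sqrt T,T]$. With Peyrot
\cite{AMMP} they obtained, for large primes $q$,
\begin{equation}\label{AMMP}
\max_{\chi\ne\chi_0\ ({\rm mod}\ q)}|L(1,\chi)|\ge \ee^\gamma(\log_2q+\log_3q-O(1)).
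\end{equation}
These proofs use the group structure of the family.

For modular forms, the work of Royer--Wu \cite{RW}, Cogdell--Michel \cite{CM},
Lau--Wu \cite{LW1} and Xiao \cite{X} gives $f\in\HH$ with
$$
L(1,\sym^mf)\ge\{1+o(1)\}(\ee^\gamma\log_2Q)^{m+1}.
$$
It gives no positive secondary term. Our first result supplies one for pairs.

\begin{theorem}\label{thm1}
Let $m\ge1$ and $\varepsilon>0$. There is a constant $c_1$ such that
$$
L_m(1;f,g)\ge
\bigg(\ee^\gamma\Big(\log_2Q+\frac{\log_3Q}{(m+1)^2}-c_1\Big)\bigg)^{(m+1)^2}
$$
for at least $|\HH|^{2-\varepsilon}$ pairs of distinct forms $f,g\in\HH$.
\end{theorem}

\subsection{Montgomery--Vaughan's first conjecture}

For large values in a family of $L$-functions of degree $n$, the conjecture says
that the proportion of members with $L(1)\ge(\ee^\gamma\log_2Q)^n$ lies between
two quantities of the form $\exp(-c\log Q/\log_2Q)$. For $L(1,\sym^mf)$ with
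$m\le4$, the upper bound is due to Lau and Wu \cite{LW2} when $N=1$ and to Xiao
\cite{X} under \eqref{level}. Lower bounds at smaller thresholds were found by
Liu, Royer and Wu \cite{LRW}, Lamzouri \cite{La} and Xiao. In \cite{X} the number
$\log_2Q$ has to be replaced by $\log_2Q-\log_3Q-\log_4Q-O(1)$.

Put
$$
G_m(t):=\frac1{|\HH|^2}\,
\#\big\{(f,g)\in\HH^2: f\ne g,\ L_m(1;f,g)\ge(\ee^\gamma t)^{(m+1)^2}\big\}.
$$

\begin{theorem}\label{thm2}
Let $m\ge1$. There are positive constants $c_2,c_3,c_4$ with the following
properties.
\par
{\rm(i)} For $0\le\phi\le\log_2Q$,
$$
G_m(\log_2Q+\phi)\le\exp\Big(-c_2(\phi+1)\frac{\log Q}{\log_2Q}\Big).
$$
\par
{\rm(ii)} For $0\le\phi\le(m+1)^{-2}\log_3Q-c_3$,
$$
G_m(\log_2Q+\phi)\ge\exp\Big(-c_4\,\ee^{(m+1)^2\phi}\frac{\log Q}{\log_2Q}\Big).
$$
\end{theorem}

The case $\phi=0$ is the conjecture.

\begin{corollary}
For every $m\ge1$ we have
$$
\ee^{-c_4\log Q/\log_2Q}\le G_m(\log_2Q)\le \ee^{-c_2\log Q/\log_2Q}.
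$$
\end{corollary}

\begin{remark}
Part (i) follows the method of \cite{LW2}; the new statement is (ii). To prove it
we use the trace formula to make the Euler factors at $p\le c\log Q$ large. On a
longer range, which may extend to $c\log Q\log_2Q$, we only ask that $\theta_f(p)$
be close to $\theta_g(p)$. The box principle provides this with no
equidistribution at all.
\end{remark}

\subsection{Normalised values and the second conjecture}

The second conjecture of \cite{MV} predicts that the threshold $\log_2Q+\log_3Q$
is reached by a proportion of the family lying between two negative powers of
$Q$. In Theorem \ref{thm1} the coefficient of $\log_3Q$ is less than $1$. This
loss disappears if we normalise by the adjoint $L$-values, which play the part of
Petersson norms. Put
$$
R_m(f):=\prod_{j=1}^mL(1,\sym^{2j}f),\qquad
\mathscr L_m(f,g):=\frac{L_m(1;f,g)}{\sqrt{R_m(f)R_m(g)}},
$$
$$
\mathscr G_m(t):=\frac1{|\HH|^2}\,
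\#\big\{(f,g)\in\HH^2: f\ne g,\ \mathscr L_m(f,g)\ge\ee^\gamma t\big\}.
$$
The unramified Euler factors of $\mathscr L_m(f,g)$ have maximum $(1-1/p)^{-1}$.
For two Dirichlet characters the corresponding quantity is $L(1,\chi\overline\psi)$.

\begin{theorem}\label{thm3}
Let $m\ge1$. There are positive constants $c_5,c_6,c_7$ such that
$$
\exp\Big(-c_5\,\ee^{\phi}\frac{\log Q}{\log_2Q}\Big)
\le\mathscr G_m(\log_2Q+\phi)
\le\exp\Big(-c_6(\phi+1)\frac{\log Q}{\log_2Q}\Big)
$$
for $0\le\phi\le\log_3Q-c_7$. In particular, for each $\varepsilon>0$ there is
$c_8$ such that
$$
\mathscr L_m(f,g)\ge\ee^\gamma(\log_2Q+\log_3Q-c_8)
$$
for at least $|\HH|^{2-\varepsilon}$ pairs of distinct forms.
\end{theorem}

\begin{remark}
The last inequality is the analogue of \eqref{AMMP} in degree $(m+1)^2$. Up to the
bounded shift $c_8$, it is the lower bound in the second conjecture. With
$t=\log_2Q+\phi$, our lower bound for $\mathscr G_m(t)$ has the shape
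$\exp(-O(\ee^t/t))$ of the distribution function of $L(1,\chi_d)$ in \cite{GS1}.
\end{remark}

\subsection{A single symmetric power}

We do not prove the conjecture for $L(1,\sym^mf)$ itself, as stated in \cite{X},
and our method says nothing about small values. Our last result identifies an
obstruction in the case of one form.

The lower bounds in \cite{RW, CM, LW1, LRW, La, X} come from averages of
$\lambda_f(n)$ with $n$ at most a fixed power of $Q$. For $(n,N)=1$ the main term
of the unweighted average is $\Box(n)/\sqrt n$, where $\Box$ is the indicator
function of the squares. For $\theta=(\theta_p)\in\prod_p[0,\pi]$ put
$$
\lambda_\theta(n):=\prod_{p^j\| n}U_j(\theta_p),\qquad
E_m(\theta;x):=\prod_{p\le x}\prod_{j=0}^m
\Big(1-\frac{\ee^{\ii(m-2j)\theta_p}}p\Big)^{-1}.
$$

\begin{theorem}\label{thm4}
For each $\kappa\ge1$ there is $C(\kappa)$, independent of $m$, with the following
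property. If $m\ge1$ and $Q\ge Q_0(m,\kappa)$, there is a probability measure
$\mu^*$ on $\prod_p[0,\pi]$ such that
$$
\int\lambda_\theta(n)\,\dd\mu^*(\theta)=\frac{\Box(n)}{\sqrt n}\qquad(n\le Q^\kappa)
$$
and, for $\mu^*$-almost every $\theta$,
$$
\sup_xE_m(\theta;x)\le\big(\ee^\gamma(\log_2Q-\log_2(m+2)+C(\kappa))\big)^{m+1}.
$$
\end{theorem}

\begin{remark}
Thus Deligne's bound and the trace formula for $n\le Q^\kappa$, even with no error
term, do not by themselves force an Euler product with an unbounded positive
secondary term. For large $m$ they do not force a single one to reach the
threshold of the first conjecture.
\end{remark}

\section{Some lemmas}

From now on we write
$$
d:=m+1,\qquad \ell:=\log_2Q,\qquad \EE_f:=\frac1{|\HH|}\sum_{f\in\HH}.
$$
For $p\nmid N$ put $a_f(p^\nu):=U_m(\nu\theta_f(p))$, and define
\begin{align*}
S_x(f,g)&:=\sum_{\substack{p\le x\\p\nmid N}}\sum_{\nu\ge1}
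\frac{a_f(p^\nu)a_g(p^\nu)}{\nu p^\nu},\\
D_x(f,g)&:=\sum_{\substack{p\le x\\p\nmid N}}\sum_{\nu\ge1}
\frac{(a_f(p^\nu)-a_g(p^\nu))^2}{\nu p^\nu}.
\end{align*}
Then
\begin{equation}\label{polar}
S_x(f,g)=\tfrac12S_x(f,f)+\tfrac12S_x(g,g)-\tfrac12D_x(f,g).
\end{equation}
From $U_m(\theta)=\sum_{j=0}^m\cos((m-2j)\theta)$ we get, for real $\theta$,
\begin{equation}\label{Um}
|U_m|\le d,\qquad |U_m'|\le d^2,\qquad d^2-U_m(\theta)^2\le d^4\theta^2,\qquad
U_m^2=\sum_{j=0}^mU_{2j}.
\end{equation}
Condition \eqref{level} gives $\sum_{p\mid N}1/p\ll1/\ell$. We use this bound, and
Mertens' estimates with error $O(1/\log x)$, without further comment.

\subsection{Short Euler products}

\begin{lemma}\label{lem:distinct}
If $f,g\in\HH$ and $\sym^mf\cong\sym^mg$ for some $m\ge1$, then $f=g$.
\end{lemma}

\begin{proof}
Let $\rho_f,\rho_g$ be the $2$-adic Galois representations, and let $\Gamma$ be
the Zariski closure of the image of $(\rho_f,\rho_g)$ in
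${\rm PGL}_2\times{\rm PGL}_2$. As there is no complex multiplication, $\Gamma$
maps onto each factor \cite{Ri}. By hypothesis and Chebotarev's theorem, the
non-constant function $A\mapsto({\rm tr}\,\sym^mA)^2/(\det A)^m$ takes the same
value on the two components of each element of $\Gamma$. So $\Gamma$ is a proper
subgroup. By Goursat's lemma it is the graph of an automorphism of ${\rm PGL}_2$,
which is inner. Hence $\rho_g\cong\rho_f\otimes\chi$, and $\chi^2=1$ on taking
determinants. If $\chi$ were ramified at $p$, the level of $f\otimes\chi$ would be
divisible by $p^2$. Thus $\chi=1$.
\end{proof}

We need the density theorem of Brumley, Thorner and Zaman \cite[\S1]{BTZ}. Let
$\pi_0$ be a unitary cuspidal representation of ${\rm GL}_{n_0}$ over $\mathbb Q$.
Let $\mathcal F$ be a set of such representations of ${\rm GL}_n$ with analytic
conductor $C(\pi)\le X$. Suppose that all of them satisfy the Ramanujan conjecture
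and have central character trivial on the positive reals. Then for
$\frac12\le\sigma\le1$ and $T\ge1$,
\begin{equation}\label{BTZ}
\sum_{\pi\in\mathcal F}N_{\pi\times\pi_0}(\sigma,T)
\ll_{n,n_0}(C(\pi_0)XT)^{10^7(nn_0)^4(1-\sigma)},
\end{equation}
where $N_{\pi\times\pi_0}(\sigma,T)$ counts the zeros of $L(s,\pi\times\pi_0)$
with $\Re s\ge\sigma$ and $|\Im s|\le T$.

\begin{lemma}\label{lem:euler}
Let $\varepsilon>0$. There is a constant $B\ge2$ such that the following holds
with $z:=(\log Q)^B$.
\par
{\rm(i)} For each $g\in\HH$ and all but $O(Q^\varepsilon)$ forms $f\in\HH$,
\begin{equation}\label{eulerL}
\log L_m(1;f,g)=S_z(f,g)+O(1/\ell).
\end{equation}
\par
{\rm(ii)} For all but $O(Q^\varepsilon)$ forms $f\in\HH$,
\begin{equation}\label{eulerR}
\log R_m(f)=S_z(f,f)-\gamma-\log_2z+O(1/\ell).
\end{equation}
\end{lemma}

\begin{proof}
The representations $\sym^mf$ are distinct, self-dual and tempered, and their
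analytic conductors are $O(Q^d)$. Apply \eqref{BTZ} with $\pi_0=\sym^mg$, $T=Q$
and $\sigma=1-\eta$, where $\eta>0$ is small in terms of $m$ and $\varepsilon$.
Apart from $O(Q^\varepsilon)$ forms $f$, the function $L(s):=L_m(s;f,g)$ is entire
and has no zero with $\Re s\ge1-\eta$, $|\Im s|\le Q$. In this region
$|L(s)|\le Q^{O(1)}$ by convexity. The Borel--Carath\'eodory theorem gives
$\log L(s)\ll\log Q$ for $\Re s\ge1-\eta/2$, $|\Im s|\le Q/2$.

Write $\log L(s)=\sum b(n)n^{-s}$. The coefficients $b(n)$ are real, supported on
prime powers and at most $d^2$ in modulus. Take $B=6/\eta$. By Perron's formula,
$$
\sum_{n\le z}\frac{b(n)}n=\frac1{2\pi\ii}
\int_{1/\log z-\ii z}^{1/\log z+\ii z}\log L(1+s)\,\frac{z^s}s\,\dd s
+O\Big(\frac{\log z}z\Big).
$$
Moving the contour to $\Re s=-\eta/2$, we find that this is
$$
\log L(1)+O(z^{-\eta/2}\log Q\log z)=\log L(1)+O(1/\log Q).
$$
The left side differs from $S_z(f,g)$ by
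$O(z^{-1/2}+\sum_{p\mid N}1/p)=O(1/\ell)$. This proves (i).

For (ii), apply the same argument to $\sym^{2j}f$ for $1\le j\le m$, with $\pi_0$
trivial and with $\eta$ chosen small enough for all these cases. Then sum over
$j$, using the last identity of \eqref{Um}.
\end{proof}

We apply Lemma \ref{lem:euler} once and for all with $\varepsilon=\frac1{10}$,
which fixes $B$ and $z$. Call $(f,g)$ \emph{regular} if $f\ne g$, if
\eqref{eulerL} holds, and if \eqref{eulerR} holds for both forms. For any
$\mathcal C\subset\HH$,
\begin{equation}\label{irregular}
\#\{(f,g)\in\mathcal C^2:(f,g)\text{ is not regular}\}\ll Q^{1/10}|\mathcal C|.
\end{equation}
By \eqref{polar}, a regular pair satisfies
\begin{equation}\label{eulerN}
\log\mathscr L_m(f,g)=\gamma+\log_2z-\tfrac12D_z(f,g)+O(1/\ell).
\end{equation}

\subsection{Consequences of the trace formula}

For $(n,N)=1$ we have, by \cite[Proposition 2.13]{ILS},
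$$
\sum_{f\in\HH}\lambda_f(n)=\frac{(k-1)\varphi(N)}{12}\,\frac{\Box(n)}{\sqrt n}
+O(n^{1/6}Q^{2/3}).
$$
We use only the weaker consequences $Q/\ell\ll|\HH|\ll Q$ and
\begin{equation}\label{trace}
\EE_f\lambda_f(n)=\Box(n)/\sqrt n+O(nQ^{-1/4}).
\end{equation}

The $U_j$ are orthonormal for $\dd\mu_\infty=\frac2\pi\sin^2\theta\,\dd\theta$ on
$[0,\pi]$. The $p$-adic Plancherel measure \cite{Se} is
$$
\dd\mu_p=\Big(\sum_{j\ge0}\frac{U_{2j}(\theta)}{p^j}\Big)\dd\mu_\infty
=\frac{1+1/p}{|1-\ee^{2\ii\theta}/p|^2}\,\dd\mu_\infty .
$$
Its density with respect to $\mu_\infty$ is $1+O(1/p)$ and lies between $p/(p+1)$
and $6$. Also $\int U_j\,\dd\mu_p=\Box(p^j)p^{-j/2}$.

\begin{lemma}\label{lem:indep}
Let $\mathcal P$ be a finite set of primes not dividing $N$. For $p\in\mathcal P$
let $F_p$ be a polynomial in $\cos\theta$ of degree at most $j_p$, and put
$n_0=\prod p^{j_p}$. Then
$$
\EE_f\prod_{p\in\mathcal P}F_p(\theta_f(p))=\prod_{p\in\mathcal P}\int F_p\,\dd\mu_p
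+O\Big(n_0^2Q^{-1/4}\prod_{p\in\mathcal P}\|F_p\|_\infty\Big),
$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
Expand $F_p$ in $U_0,\dots,U_{j_p}$. By orthonormality the coefficients are at
most $\|F_p\|_\infty$ in modulus. The product becomes a linear combination of the
$\lambda_f(n)$ with $n\mid n_0$. Now apply \eqref{trace}.
\end{proof}

The next lemma is a form of the large sieve inequality of Lau and Wu \cite{LW2}.

\begin{lemma}\label{lem:sieve}
There are positive constants $c$ and $C$ with the following property. Let
$2\le w\le z$. Let the $F_p$ be real polynomials in $\cos\theta$ of degree at most
$2m$, with $\|F_p\|_\infty\le d^2$ and $\int F_p\,\dd\mu_\infty=0$. Then for all
integers $1\le r\le c(\log Q)/\ell$,
$$
\EE_f\bigg(\sum_{\substack{w<p\le z\\p\nmid N}}\frac{F_p(\theta_f(p))}p\bigg)^{2r}
\le\Big(\frac{Cr}{w\log w}\Big)^r.
$$
\end{lemma}

\begin{proof}
We have $\int F_p\,\dd\mu_p\ll1/p$. Replacing $F_p$ by
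$\widetilde F_p=F_p-\int F_p\,\dd\mu_p$ therefore changes the sum by $O(1/w)$,
which is acceptable by Minkowski's inequality. Expand the $2r$-th power and apply
Lemma \ref{lem:indep} to each term, with $n_0\le z^{4mr}$. The main terms add up
to the $2r$-th moment of a sum of independent centred variables bounded by
$2d^2/p$. By Hoeffding's inequality this moment is at most
$(C'r\sum_{p>w}p^{-2})^r$, which is of the required size. The errors add up to
$$
\ll z^{8mr}Q^{-1/4}\Big(2d^2\sum_{p\le z}\frac1p\Big)^{2r}
\le z^{(8m+1)r}Q^{-1/4}.
$$
This is at most $z^{-2r}\le(w\log w)^{-r}$ if $c=1/(4B(8m+3))$.
\end{proof}

\section{Construction of the pairs}

\subsection{Close pairs in an arbitrary set of newforms}

The box principle has been used for large values of $\zeta(s)$ since Bohr and
Landau; see also Montgomery \cite{Mo}. We apply it to the angles $\theta_f(p)$,
with a mesh depending on $p$. For the primes beyond its reach we use the fact that
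the mean inner product of a set of vectors is non-negative, as in Plotkin's bound
for codes.

\begin{proposition}\label{prop:box}
There is an absolute constant $C_0\ge1$ with the following property. Let
$\sqrt{\log Q}\le y\le z$, and let $\mathcal A\subset\HH$ satisfy
$|\mathcal A|\,\ee^{-C_0y/\ell}\ge Q^{1/5}$. Then there are at least
$|\mathcal A|^2\ee^{-3C_0y/\ell}$ regular pairs $(f,g)\in\mathcal A^2$ with
\begin{equation}\label{close}
D_y(f,g)\ll1/\ell\qquad\text{and}\qquad S_z(f,g)-S_y(f,g)\ge-1/\ell .
\end{equation}
\end{proposition}

\begin{proof}
For each $p\le y$ with $p\nmid N$, divide $[0,\pi]$ into $\lceil\sqrt{y/p}\,\rceil$
equal intervals. Sort the forms of $\mathcal A$ according to the intervals that
contain their angles. The number of classes is at most
$$
\prod_{p\le y}2\sqrt{y/p}\le\ee^{C_0y/\ell},
$$
because $\sum_{p\le y}\log(y/p)=\int_2^y\pi(t)\,\dd t/t\ll y/\log y$ and
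$\log y\ge\ell/2$. So some class $\mathcal C$ has
$|\mathcal C|\ge|\mathcal A|\ee^{-C_0y/\ell}\ge Q^{1/5}$. For $f,g\in\mathcal C$
and $p\le y$, \eqref{Um} gives $|a_f(p^\nu)-a_g(p^\nu)|\le\pi d^2\nu\sqrt{p/y}$.
Since $\sum_\nu\nu p^{-\nu}\le4/p$, we obtain
$$
D_y(f,g)\le\sum_{p\le y}\frac{4\pi^2d^4}y\ll\frac1\ell .
$$

Put $T(f,g)=S_z(f,g)-S_y(f,g)$. As $\log z/\log y\le2B$, we have
$T(f,g)+1/\ell\le M$ for a constant $M$. Moreover
$$
\sum_{f,g\in\mathcal C}T(f,g)
=\sum_{\substack{y<p\le z\\p\nmid N}}\sum_{\nu\ge1}\frac1{\nu p^\nu}
\Big(\sum_{f\in\mathcal C}a_f(p^\nu)\Big)^2\ge0 .
$$
Hence
$$
\frac{|\mathcal C|^2}\ell\le\sum_{f,g\in\mathcal C}\Big(T(f,g)+\frac1\ell\Big)
\le M\,\#\{(f,g)\in\mathcal C^2:T(f,g)\ge-1/\ell\}.
$$
By \eqref{irregular}, only $O(Q^{-1/10}|\mathcal C|^2)$ pairs in $\mathcal C^2$
are not regular. At least $|\mathcal C|^2/(2M\ell)$ pairs remain, and
$2M\ell\le\ee^{C_0y/\ell}$.
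\end{proof}

\subsection{Many newforms with large Euler factors}

The next result is proved with a resonator in the sense of Soundararajan \cite{So}.

\begin{proposition}\label{prop:res}
Let $w=(\log Q)/100$ and $w\le y<\Xi\ell\log Q$. There is a set
$\mathcal A\subset\HH$ with $|\mathcal A|\ge|\HH|\ee^{-O(w/\ell)}$ such that every
$f\in\mathcal A$ satisfies
\begin{equation}\label{aligned}
S_y(f,f)\ge d^2(\gamma+\log_2w)+\log\frac{\log y}{\log w}-O\Big(\frac1\ell\Big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{level}, no prime $p\le y$ divides $N$. On $[0,\pi]$ we have
$\theta^2\le5(1-\cos\theta)$, so \eqref{Um} gives
$$
\sum_{\nu\ge1}\frac{d^2-U_m(\nu\theta)^2}{\nu p^\nu}
\le\frac{4d^4\theta^2}p\le\frac{20d^4(1-\cos\theta)}p .
$$
We use this for $p\le w$. For $w<p\le y$ we drop the non-negative terms of
$S_y(f,f)$ with $\nu\ge2$. It follows that
$$
S_y(f,f)\ge d^2(\gamma+\log_2w)+\log\frac{\log y}{\log w}+X(f)-O(1/\ell),
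$$
where
$$
X(f):=-20d^4\sum_{p\le w}\frac{1-\cos\theta_f(p)}p
+\sum_{w<p\le y}\frac{a_f(p)^2-1}p .
$$
It remains to find many $f$ with $X(f)\ge-O(1/\ell)$. Note that $X(f)\le1$ for all
$f$, since $\sum_{w<p\le y}1/p=o(1)$.

For $p\le w$ put $J_p=\lceil\sqrt{w/p}\,\rceil$ and
$$
K_p(\theta)=\frac{\cos^{2J_p}(\theta/2)}{I_p},\qquad
I_p=\int\cos^{2J_p}(\theta/2)\,\dd\mu_p .
$$
This is a non-negative polynomial in $\cos\theta$ of degree $J_p$. We have
$1-\theta^2/4\le\cos^2(\theta/2)\le\ee^{-\theta^2/4}$ on $[0,\pi]$, and
$\dd\mu_p\asymp\sin^2\theta\,\dd\theta$. Therefore
$$
I_p\gg J_p^{-3/2},\qquad
\int(1-\cos\theta)K_p\,\dd\mu_p\ll\frac1{J_p}\le\sqrt{\frac pw}.
$$
Let $W(f)=\prod_{p\le w}K_p(\theta_f(p))$. Then
$$
0\le W(f)\le\prod_{p\le w}I_p^{-1}\le\ee^{O(w/\ell)},\qquad
\sum_{p\le w}J_p\log p\le(4+o(1))w .
$$
Apply Lemma \ref{lem:indep} to $W$ and to each term of $WX$. In every case
$n_0\le\ee^{5w}=Q^{1/20}$, so the errors add up to $O(Q^{-1/8})$. Since
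$\int(U_m^2-1)\,\dd\mu_p\ge0$ and $\sum_{p\le w}(pw)^{-1/2}\ll1/\ell$, there is a
constant $C\ge1$ such that
$$
\EE_fW(f)=1+O(Q^{-1/8}),\qquad \EE_fW(f)X(f)\ge-C/\ell .
$$
Let $\mathcal A=\{f\in\HH:X(f)\ge-3C/\ell\}$. Then
$$
\frac1\ell\le\EE_fW(f)\Big(X(f)+\frac{3C}\ell\Big)
\le2\,\ee^{O(w/\ell)}\frac{|\mathcal A|}{|\HH|},
$$
which proves the proposition.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Proof of Theorem \ref{thm2}(i)}\label{sec:upper}

Put $t=\ell+\phi\le2\ell$ and $w=\ee^{t-C_1}=\ee^{\phi-C_1}\log Q$, where $C_1$ is
a constant to be chosen. For large $Q$ we have $\sqrt{\log Q}\le w\le z$. Bounding
the primes $p\le w$ trivially in \eqref{eulerL}, we get for every regular pair
$$
\log L_m(1;f,g)\le d^2(\gamma+\log_2w)+X_g(f)+O(1/\ell),\quad
X_g(f):=\sum_{\substack{w<p\le z\\p\nmid N}}\frac{a_f(p)a_g(p)}p .
$$
The implied constant does not depend on $C_1$, while
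\begin{equation}\label{gap}
\log t-\log_2w\ge C_1/t\ge C_1/(2\ell).
\end{equation}
So if $C_1$ is large enough, $L_m(1;f,g)\ge(\ee^\gamma t)^{d^2}$ forces
$X_g(f)\ge1/\ell$.

Fix $g$. Apply Lemma \ref{lem:sieve} with $F_p=a_g(p)U_m$ and
$r=\lfloor c'(\log Q)/\ell\rfloor$, where $c'\le\frac14$ is a sufficiently small
constant. The proportion of $f$ with $|X_g(f)|\ge1/\ell$ is at most
\begin{equation}\label{markov}
\Big(\frac{Cr\ell^2}{w\log w}\Big)^r\le\big(2Cc'\ee^{C_1-\phi}\big)^r
\le\ee^{-(\phi+1)r}.
\end{equation}
By \eqref{irregular}, the proportion of pairs that are not regular is at most
$Q^{-1/2}\le\ee^{-(\phi+1)r}$. Hence $G_m(t)\le2\ee^{-(\phi+1)r}$. \qed

\subsection{Proof of Theorem \ref{thm2}(ii)}

Fix a constant $c_*$ with $0<c_*<\min\{\Xi,1/(2C_0)\}$. Let $w=(\log Q)/100$ and
$y=w\ee^h$, where
\begin{equation}\label{range}
h\ge0,\qquad y\le c_*\ell\log Q .
\end{equation}
Let $\mathcal A$ be the set of Proposition \ref{prop:res}. Then
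$|\mathcal A|\ee^{-C_0y/\ell}\ge Q^{1/2-o(1)}$, so Proposition \ref{prop:box}
applies. It gives at least $|\HH|^2\ee^{-O(y/\ell)}$ regular pairs in
$\mathcal A^2$ that satisfy \eqref{close}. For such a pair, \eqref{eulerL},
\eqref{close}, \eqref{polar} and \eqref{aligned} yield
\begin{align*}
\log L_m(1;f,g)&\ge S_y(f,g)-O(1/\ell)\\
&\ge\tfrac12S_y(f,f)+\tfrac12S_y(g,g)-O(1/\ell)\\
&\ge d^2(\gamma+\log_2w)+\log\Big(1+\frac h{\log w}\Big)-O(1/\ell).
\end{align*}
Here $\log w=\ell+O(1)$ and $h\ll\log\ell$, so $h^2\ll\ell$. Thus there is a
constant $C_2\ge0$, independent of $h$, such that
$$
\log L_m(1;f,g)\ge d^2\Big(\gamma+\log\ell+\frac{h/d^2-C_2}\ell\Big)
\ge d^2\Big(\gamma+\log\Big(\ell+\frac h{d^2}-C_2\Big)\Big).
$$
Take $h=d^2(\phi+C_2)$. If $c_3$ is large enough, \eqref{range} holds for
$0\le\phi\le d^{-2}\log\ell-c_3$. Finally $y\ll\ee^{d^2\phi}\log Q$, which gives
the stated bound. \qed

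\subsection{Proof of Theorem \ref{thm1}}

Apply Theorem \ref{thm2}(ii) with $\phi=d^{-2}\log\ell-c_1$, where $c_1\ge c_3$.
The lower bound becomes $\exp(-c_4\ee^{-d^2c_1}\log Q)$. This exceeds
$|\HH|^{-\varepsilon}$ when $c_1$ is large enough. \qed

\section{Proof of Theorem \ref{thm3}}

For $\sqrt{\log Q}\le x\le z$ put
$$
Y_x(f):=\sum_{\substack{x<p\le z\\p\nmid N}}\frac{a_f(p)^2-1}p .
$$
Lemma \ref{lem:sieve} applies to this sum with $F_p=U_m^2-1$. We also have
\begin{equation}\label{tailnorm}
S_z(f,f)-S_x(f,f)=\log_2z-\log_2x+Y_x(f)+O(1/\ell).
\end{equation}
Combine this with \eqref{eulerN}, and with \eqref{polar} at $x$ and at $z$. For
every regular pair we obtain
\begin{equation}\label{master}
\begin{aligned}
\log\mathscr L_m(f,g)={}&\gamma+\log_2x-\tfrac12D_x(f,g)+S_z(f,g)-S_x(f,g)\\
&-\tfrac12Y_x(f)-\tfrac12Y_x(g)+O(1/\ell).
\end{aligned}
\end{equation}

\subsection{The upper bound}

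Take $t$, $w$ and $X_g(f)$ as in \S\ref{sec:upper}, and use \eqref{master} with
$x=w$. Since $D_w\ge0$, a regular pair satisfies
$$
\log\mathscr L_m(f,g)\le\gamma+\log_2w+X_g(f)
-\tfrac12Y_w(f)-\tfrac12Y_w(g)+O(1/\ell).
$$
Choose $C_1$ large. By \eqref{gap}, the inequality $\mathscr L_m(f,g)\ge\ee^\gamma t$
then forces one of $|X_g(f)|$, $|Y_w(f)|$, $|Y_w(g)|$ to be at least $1/\ell$. The
estimate \eqref{markov} holds for each of these three events. Adding the pairs
that are not regular, we get $\mathscr G_m(t)\le4\ee^{-(\phi+1)r}$.

\subsection{The lower bound}

Let $\log Q\le y\le c_*\ell\log Q$ and $\mathcal A=\{f\in\HH:Y_y(f)\le1/\ell\}$.
Lemma \ref{lem:sieve} with $r=1$ shows that $|\mathcal A|\ge|\HH|/2$. So
Proposition \ref{prop:box} gives at least $|\HH|^2\ee^{-O(y/\ell)}$ regular pairs
in $\mathcal A^2$ that satisfy \eqref{close}. For these, \eqref{master} with $x=y$
yields $\log\mathscr L_m(f,g)\ge\gamma+\log_2y-O(1/\ell)$. As $\log y\le2\ell$,
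there is a constant $C_3\ge0$, independent of $y$, such that
$$
\mathscr L_m(f,g)\ge\ee^\gamma(\log y-C_3).
$$
Take $y=\ee^{\phi+C_3}\log Q$, which is allowed for $0\le\phi\le\log\ell-c_7$ if
$c_7$ is large enough. This proves the lower bound. The last assertion of the
theorem is the case $\phi=\log\ell-c_8$ with $c_8$ large in terms of
$\varepsilon$. \qed

\section{Proof of Theorem \ref{thm4}}

In this section implied constants depend at most on $\kappa$.

\subsection{Removing a rare event}

We first show that an event of very small probability can be removed without
changing a given collection of moments. Corrections of this type are familiar from
the theory of $r$-wise independent distributions \cite{AGM}.

\begin{lemma}\label{lem:remove}
Let $\mu$ be a probability measure, and let $V\subset L^2(\mu)$ be a finite
dimensional space of real functions containing $1$. Suppose that
$\|F\|_\infty^2\le K\int F^2\,\dd\mu$ for all $F\in V$. If $\mu(E)\le1/(4K)$, there
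is a probability measure $\mu'$ with $\mu'(E)=0$ and
$\int F\,\dd\mu'=\int F\,\dd\mu$ for all $F\in V$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $V$. By hypothesis its kernel is at
most $K$ on the diagonal. By Cauchy--Schwarz it is at most $K$ in modulus
everywhere. So the operator $TF=\Pi(1_EF)$ on $V$ satisfies
$\|TF\|_\infty\le\frac14\|F\|_\infty$. Put $H=\sum_{i\ge0}T^i1$. Then
$H\ge\frac23$ and $\Pi((1-1_E)H)=H-TH=1$. Take $\dd\mu'=(1-1_E)H\,\dd\mu$.
\end{proof}

\subsection{Construction of the measure}

Put
$$
\Lambda=\log(m+2),\qquad w=\frac{\log Q}\Lambda,\qquad R=\frac{\log Q}\ell,
\qquad r=\lceil2\kappa R\rceil .
$$
Then $1<\Lambda\le d$, and $\log w\ge\ell/2$ for $Q\ge Q_0$. For $j\ge0$ let
$\mathcal P_j$ be the set of primes in $(2^jw,2^{j+1}w]$, and let $\mu^{(j)}$ be
the product of the $\mu_p$ over $p\in\mathcal P_j$. Chebyshev's estimate gives
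\begin{equation}\label{block}
|\mathcal P_j|\ll2^jR/\Lambda,\qquad \sum_{p\in\mathcal P_j}\frac1p\ll\frac1\ell .
\end{equation}

Let $V_j$ be the span of the functions $\lambda_\theta(n)$, where $n\le Q^\kappa$
has all its prime factors in $\mathcal P_j$. Such an $n$ has at most $r$ prime
factors counted with multiplicity. Hence $|\lambda_\theta(n)|\le2^r$ and
$$
\dim V_j\le\binom{|\mathcal P_j|+r}r\le\big(\ee(1+|\mathcal P_j|/r)\big)^r .
$$
These functions are orthonormal for the product of the measures $\mu_\infty$. The
density of $\mu^{(j)}$ with respect to that product is at least
$\prod_{p\in\mathcal P_j}p/(p+1)\ge\frac12$. So $V_j$ and $\mu^{(j)}$ satisfy the
hypothesis of Lemma \ref{lem:remove} with
$$
K_j=2\cdot4^r\dim V_j\le\ee^{O((j+1)R)}.
$$

For $p\in\mathcal P_j$ put
$$
Z_p=\frac{2^jw}{2dp}\Big(U_m(\theta_p)-\int U_m\,\dd\mu_p\Big).
$$
Under $\mu^{(j)}$ these variables are independent and centred, with $|Z_p|\le1$
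and variance at most $2/d^2$. Take $u=2^{-j/2}\Lambda$, so that $\ee^u\le2d$. By
\eqref{block},
$$
\log\int\exp\Big(u\sum_{p\in\mathcal P_j}Z_p\Big)\dd\mu^{(j)}
\le|\mathcal P_j|\frac{u^2\ee^u}{d^2}\ll\frac{R\Lambda}d\le R .
$$
Let $E_j$ be the event that $\sum_{p\in\mathcal P_j}Z_p>C(j+1)R/u$. If $C$ is
large in terms of $\kappa$, Markov's inequality gives
$\mu^{(j)}(E_j)\le1/(4K_j)$ for every $j$. Let $\mu'_j$ be the measure supplied by
Lemma \ref{lem:remove}, and define
$$
\mu^*=\prod_{p\le w}\mu_p\times\prod_{j\ge0}\mu'_j .
$$

Let $n\le Q^\kappa$. The part of $n$ belonging to each $\mathcal P_j$ is also at
most $Q^\kappa$. So $\lambda_\theta(n)$ has the same integral under $\mu^*$ as
under $\prod_p\mu_p$, namely $\Box(n)/\sqrt n$.

Almost surely no $E_j$ occurs. Since $\int U_m\,\dd\mu_p\le1/p$ and
$R/(\Lambda w)=1/\ell$, we then have
$$
\sum_{p\in\mathcal P_j}\frac{U_m(\theta_p)}p
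\le\frac{2Cd\,(j+1)}{2^{j/2}\ell}+\sum_{p\in\mathcal P_j}\frac1{p^2}\qquad(j\ge0).
$$
The right sides add up to $O(d/\ell)$. Now consider $\log E_m(\theta;x)$. The
primes $p\le w$ contribute at most $d(\gamma+\log_2w+O(1/\ell))$. The higher powers
of the primes $p>w$ contribute $O(d/w)$. By \eqref{block}, an incomplete last block
contributes $O(d/\ell)$. Therefore
$$
\log E_m(\theta;x)\le d\big(\gamma+\log_2w+O(1/\ell)\big)
$$
for all $x$. Since $\log w=\ell-\log_2(m+2)\le\ell$, the theorem follows. \qed

\end{document}
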